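# The sharp one-sided Frostman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that if a nonzero distribution $S$ on the circle satisfies $\sum_{n<0}|\widehat S(n)|^2|n|^{\alpha-1}<\infty$, then its support has Hausdorff dimension at least $\alpha$. We find the sharp form of this theorem. For $0<\alpha<1$ the support has positive capacity for the kernel $(t\log\frac1t)^{-\alpha}$, and this is optimal even for pseudofunctions. For $\alpha=0$ the support has positive logarithmic capacity. This answers two questions of Kozma and Olevskiĭ. The proof extends to hyperfunctions and gives a new positive case of the Brown–Shields problem.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-t|$, and let $e(z)=e^{2\pi iz}$. Throughout, $K\subset\mathbb T$ is compact and nonempty. A *gauge* is a nondecreasing function $h$ with $h(t)>0$ for $t>0$ and $h(0)=h(0+)=0$. Its Hausdorff measure is $\Lambda_h$. The one-sided energy of $S$ is
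$$\mathcal E_\alpha(S)=\sum_{n<0}|\widehat S(n)|^2|n|^{\alpha-1}.$$

### Previous results

By the theorems of Frostman and Beurling, for $0\le\alpha<1$ the set $K$ supports a nonzero distribution of finite *two-sided* energy exactly when it has positive Riesz $\alpha$-capacity (logarithmic capacity if $\alpha=0$). Suppose now only that $K$ supports a distribution $S\ne0$ with $\mathcal E_\alpha(S)<\infty$. The best results I know are the following.

* Kozma and Olevskiĭ [KO, Theorem 1] proved that $\dim K\ge\alpha$ for $0<\alpha\le1$. For $\alpha=1$ they deduced from theorems of Dahlberg and Berman that $\Lambda_{t\log(1/t)}(K)>0$, and showed that this gauge is sharp.
* If $S$ is a *measure* and $0\le\alpha<1$, then $K$ has positive $\alpha$-capacity. For $\alpha=0$ this follows from a theorem of Hruščev and Peller, quoted in [KO, §I]. For $0<\alpha<1$, and for more general weights, it is a recent theorem of Bergqvist, Limani and Malman [BLM, Theorem 2.2].

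For distributions, Kozma and Olevskiĭ asked two questions.

1. Does $\mathcal E_0(S)<\infty$ force positive logarithmic capacity? [KO, end of §I]
2. For $0<\alpha<1$, can a nonzero pseudofunction (a distribution with $\widehat S(n)\to0$) with $\mathcal E_\alpha(S)<\infty$ be supported on a set of zero $\Lambda_{t^\alpha}$-measure? [KO, §II]

### New results

The answer to both questions is yes. Put $h_\alpha(t)=(t\log(e/t))^\alpha$.

**Theorem 1.** *Let $0\le\alpha<1$, and let $K$ support a distribution $S\neq0$ with $\mathcal E_\alpha(S)<\infty$.*

*(a) If $\alpha=0$, then $K$ has positive logarithmic capacity.*

*(b) If $0<\alpha<1$, then $K$ carries a probability measure $\mu$ with*
$$\iint\frac{d\mu(x)\,d\mu(t)}{h_\alpha(|x-t|)}<\infty .$$
*In particular, $K$ is not $\sigma$-finite for $\Lambda_{h_\alpha}$.*

The converse of (a) is classical, so (a) characterizes the supporting sets. Part (b) is optimal in the following sense.

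**Theorem 2.** *Let $0<\alpha<1$ and $0<s<\alpha/2$. Let $h$ be a gauge with $\liminf_{t\to0}h(t)/h_\alpha(t)=0$. Then there is a distribution $S\ne0$ with*
$$\mathcal E_\alpha(S)<\infty,\qquad \widehat S(n)=O(|n|^{-s}),\qquad \Lambda_h(\operatorname{supp}S)=0 .$$

Thus, for $0<\alpha<1$, the one-sided condition forces $\Lambda_h(K)>0$ **if and only if** $\liminf_{t\to0}h(t)/h_\alpha(t)>0$. Taking $h(t)=t^\alpha$ answers the second question. It also shows that, for these weights, the theorem of [BLM] extends from measures to distributions only when $\alpha=0$.

Theorem 1 is a case of a result that allows much faster growth of the positive coefficients. A *hyperfunction* is a formal series $S=\sum\widehat S(n)e(nx)$ with $\limsup|\widehat S(n)|^{1/|n|}\le1$. For $z=x+iy$ with $y>0$, set
$$G(z)=\sum_{n\ge0}\widehat S(n)e(nz),\qquad B(z)=\sum_{n<0}\widehat S(n)e(n\bar z).$$
Then $G+B$ is the Poisson extension of $S$. We say that $S$ is *supported on $K$* if $G+B\to0$ as $y\to0$, locally uniformly for $x\in\mathbb T\setminus K$. Distributions supported on $K$ have this property.

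Let $k_\alpha(t)=t^{-\alpha}$ for $\alpha>0$, and let $k_0(t)=\log^+(1/t)$.

**Theorem 3.** *Let $\lambda$ be nonincreasing and integrable on $(0,1]$, with $\lambda(y)\ge\log(e/y)$. Put $\kappa(t)=\int_0^t\lambda(y)\,dy$. Let $0\le\alpha<1$, and let $S\ne0$ be a hyperfunction supported on $K$ such that, for some constant $A$,*
$$\mathcal E_\alpha(S)<\infty,\qquad \log|G(x+iy)|\le A\lambda(y)\quad(0<y\le1).$$
*Then $K$ carries a probability measure $\mu$ with*
$$\iint k_\alpha\big(\kappa(|x-t|)\big)\,d\mu(x)\,d\mu(t)<\infty .$$

**Corollary 4.** *Let $0\le\alpha<1$, $0<\theta<\frac12$ and $d=\alpha\frac{1-2\theta}{1-\theta}$. Suppose that $K$ supports a hyperfunction $S\ne0$ with $\mathcal E_\alpha(S)<\infty$ and $\log^+|\widehat S(n)|=O(|n|^\theta)$. Then $K$ has positive $d$-capacity (logarithmic capacity if $\alpha=0$).*

*If $\alpha>0$ and $h$ is a gauge with $\liminf_{t\to0}h(t)/t^d=0$, then there are such $S$ and $K$ with $\Lambda_h(K)=0$.*

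Section 7 gives an application to cyclic functions in the Dirichlet space.

### Method

We run a nonlinear recursion on the dyadic tree of $K$. If its value at the root stays bounded below, we obtain the required measure. If that value is small, we obtain an analytic function that is close to $1$ in a Dirichlet norm and small enough near $K$ to cancel the growth of $G$. Stokes' theorem then forces $S=0$.

The recursion is modelled on the classical recursion for conductances of trees (see [Ly]). Cancelling growth with analytic cut-off functions goes back to Korenblum [Ko] and Khrushchev [Kh].

## 2. Consequences of Theorem 3

For a distribution we have $|G(x+iy)|\le Cy^{-C}$ for $y\le1$. So Theorem 3 applies with $\lambda(y)=\log(e/y)$ and $\kappa(t)=t\log(e^2/t)$. This gives the energy bound in Theorem 1(b). It also gives (a), because $k_0(\kappa(t))\ge\frac12\log(1/t)-C$.

The measure in (b) has no atoms, and its potential is finite $\mu$-almost everywhere. Hence, for $\mu$-almost every $x$,
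$$\frac{\mu([x-r,x+r])}{h_\alpha(r)}\le\int_{|x-t|\le r}\frac{d\mu(t)}{h_\alpha(|x-t|)}\longrightarrow0\qquad(r\to0).$$
By the mass distribution principle, $\mu$ vanishes on every set of finite $\Lambda_{h_\alpha}$-measure. This proves Theorem 1.

In Corollary 4, put $\gamma=\theta/(1-\theta)\in(0,1)$. Then
$$|G(x+iy)|\le C\sum_{n\ge0}e^{Cn^\theta-2\pi ny}\le\exp(C'y^{-\gamma}).$$
Apply Theorem 3 with $\lambda(y)=y^{-\gamma}/\gamma$. Here $\kappa(t)$ is a constant multiple of $t^{1-\gamma}$, and $\alpha(1-\gamma)=d$. This proves the first assertion. The second is proved in Section 6.

## 3. The recursion and the measure

In Sections 3–5 we fix $\alpha,\lambda,\kappa$ as in Theorem 3. Note that $\lambda\ge1$ and $\kappa(t)\ge2t$. Constants $C$ never depend on the depth $N$ introduced below.

Let $\mathcal D_n$ be the family of half-open dyadic subintervals of $[0,1)$ of length $2^{-n}$. The two children of $I$ are denoted $I'$ and $I''$. Put
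$$L_n=2^n\kappa(2^{-n}),\qquad \tau=1-2^{\alpha-1}\in(0,\tfrac12],$$
$$T(X)=2X-\frac{2\tau X}{1+X}=X\,\frac{2^\alpha+2X}{1+X}.$$
The map $T$ is an increasing bijection of $[0,\infty)$. Moreover,
$$T(X)/X\ \text{ is increasing},\qquad 2X-1\le T(X)\le2X.\tag{1}$$

Fix $N\ge1$. For $I\in\mathcal D_N$, set $X_I=L_N$ if the closure $\bar I\subset\mathbb T$ meets $K$, and $X_I=0$ otherwise. For $I\in\mathcal D_n$ with $n<N$, set
$$X_I=\min\big\{L_n,\ T^{-1}(X_{I'}+X_{I''})\big\}.\tag{2}$$
Thus $X_I>0$ exactly when $\bar I$ meets $K$. Write
$$\varepsilon_N=X_{[0,1)}>0 .$$
Let $K_N$ be the union of the closed arcs $\bar I$, $I\in\mathcal D_N$, that meet $K$. It is a neighbourhood of $K$, and $K_N\downarrow K$.

**Proposition 5.** *If $\inf_N\varepsilon_N>0$, then $K$ carries a measure as in Theorem 3.*

*Proof.* Define a probability measure $\mu_N$ on $K_N$ by dividing the mass of each $I$ between its children in the ratio $X_{I'}:X_{I''}$. On intervals of $\mathcal D_N$, spread the mass uniformly.

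For $j\ge0$, let $n(j)$ be the least $n\ge0$ with $\kappa(2^{-n})\le2^{-j}$. Since $\kappa(t)\ge2t$, we have $n(j)>j$. Let $I_n(x)$ be the interval of $\mathcal D_n$ containing $x$. We claim that, for every $x$,
$$\sum_{j:\ n(j)\le N}2^{\alpha j}\mu_N\big(I_{n(j)}(x)\big)\le\frac4{\tau\varepsilon_N}.\tag{3}$$

Write $X_n=X_{I_n(x)}$ and $m_n=\mu_N(I_n(x))$. Let $N'\le N$ be the last index with $X_{N'}>0$. The terms of (3) with $n(j)>N'$ vanish.

For $n\le N'$ put $q_n=m_n/X_n$, so that $q_0=1/\varepsilon_N$. By (2), $T(X_I)\le X_{I'}+X_{I''}$. Therefore
$$q_{j+1}\le q_j\frac{X_j}{T(X_j)}\qquad(j<N').\tag{4}$$
It follows that
$$q_j-2^\alpha q_{j+1}\ge q_j\frac{2\tau X_j}{2^\alpha+2X_j}\ge\frac\tau2\min(q_j,m_j).$$
Multiplying by $2^{\alpha j}$ and summing gives
$$\sum_{j<N'}2^{\alpha j}\min(q_j,m_j)\le\frac2{\tau\varepsilon_N}.\tag{5}$$

Now fix $j$ with $n=n(j)\le N'$, and put $Y_i=m_n/q_i$ for $j\le i\le n$. Since $m_n\le m_i$, we have $Y_i\le X_i$. By (4) and (1), for $j\le i<n$,
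$$Y_{i+1}\ge Y_i\frac{T(X_i)}{X_i}\ge T(Y_i)\ge2Y_i-1 .$$
Also $Y_n=X_n\le L_n\le2^{n-j}$. Hence $Y_j-1\le2^{j-n}(Y_n-1)\le1$, that is, $m_n\le2q_j$. Since also $m_n\le m_j$, we get $m_{n(j)}\le2\min(q_j,m_j)$. Together with (5), this proves (3).

Consider the open sets
$$U_j=\{(x,t):\kappa(|x-t|)<2^{-j}\}.$$
By the minimality of $n(j)$, we have $|x-t|<2^{1-n(j)}$ on $U_j$. So $x$ and $t$ lie in intervals of $\mathcal D_{n(j)}$ whose indices differ cyclically by at most $2$. By Cauchy–Schwarz,
$$(\mu_N\times\mu_N)(U_j)\le5\sum_{I\in\mathcal D_{n(j)}}\mu_N(I)^2=5\int\mu_N\big(I_{n(j)}(x)\big)\,d\mu_N(x).$$

Let $\mu$ be a weak limit of a subsequence of $(\mu_N)$. It is a probability measure on $K$. By (3), the openness of $U_j$, and Fatou's lemma,
$$\sum_{j\ge0}2^{\alpha j}(\mu\times\mu)(U_j)\le\frac{20}{\tau\inf_N\varepsilon_N}.$$
Finally, $k_\alpha(\kappa(|x-t|))\le1+2\sum_{j\ge0}2^{\alpha j}\mathbf 1_{U_j}(x,t)$. ∎

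## 4. The analytic cut-off

Call $I\in\mathcal D_n$, $n\le N$, *saturated* if $X_I=L_n$. Let $\mathcal C$ be the finite family of maximal saturated intervals. Their closures cover $K_N$.

We regard $1$-periodic functions on the upper half-plane as functions on $\mathbb T\times(0,\infty)$. Put
$$\Pi=\mathbb T\times(0,2],\qquad R_I=\bar I\times(0,|I|].$$

**Proposition 6.** *We have $\sum_{I\in\mathcal C}|I|\le4\varepsilon_N$. Moreover, for each $A>0$ there is a $1$-periodic analytic function $\psi$ on the upper half-plane such that:*

*(i) $|\psi-1|\le C\varepsilon_N$ on the line $y=2$;*

*(ii) $|\psi(x+iy)|\le e^{-A\lambda(y)}$ on the top and the vertical sides of each $R_I$, $I\in\mathcal C$;*

*(iii) $\displaystyle\iint_\Pi|\psi'|^2y^\alpha\,dx\,dy\le C(\varepsilon_N+\varepsilon_N^2)$.*

*Here $C$ depends only on $A$ and $\alpha$.*

*Proof.* **Step 1: weights on the tree.** Let $\mathcal G$ consist of the dyadic intervals of generation less than $N$ that are contained in no member of $\mathcal C$. A child of an interval of $\mathcal G$ either belongs to $\mathcal G\cup\mathcal C$, or has generation $N$ and $X$-value $0$. By (2),
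$$T(X_I)=X_{I'}+X_{I''}\qquad(I\in\mathcal G).\tag{6}$$

An *edge interval* of $I\in\mathcal C$ is a dyadic interval $J\subseteq I$, of any generation, with the same left endpoint or the same right endpoint as $I$. For all dyadic $J$, define
$$b_J=\begin{cases}\tau X_J/(1+X_J),&J\in\mathcal G,\\ \lambda(|J|),&J\text{ an edge interval of some }I\in\mathcal C,\\ 0,&\text{otherwise.}\end{cases}$$
For all dyadic $I$, define
$$Z_I=\frac1{|I|}\sum_{J\subseteq I}b_J|J|,\qquad p_I=\exp\Big(-\frac2\tau\sum_{J\supsetneq I}b_J\Big).$$

Since $\lambda$ is nonincreasing, $\sum_{k\ge0}2^{-k}t\,\lambda(2^{-k}t)\le2\kappa(t)$. Hence $Z_I\le4X_I$ for $I\in\mathcal C$. For $I\in\mathcal G$, the definition of $Z_I$ and (6) give
$$Z_I=b_I+\tfrac12(Z_{I'}+Z_{I''}),\qquad X_I=b_I+\tfrac12(X_{I'}+X_{I''}).$$
A child outside $\mathcal G\cup\mathcal C$ has $Z=X=0$. Induction towards the root therefore gives
$$Z_I\le4X_I\qquad(I\in\mathcal G\cup\mathcal C).\tag{7}$$
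In particular,
$$\sum_{I\in\mathcal C}|I|\le\sum_Jb_J|J|\le4\varepsilon_N.\tag{8}$$

**Step 2: a discrete energy bound.** We claim that
$$\sum_Ip_I^2Z_I^2|I|^\alpha\le C(\varepsilon_N+\varepsilon_N^2),\tag{9}$$
where the sum is over all dyadic intervals.

Put $H(X)=X(1+X)$ and $W_I=p_I^2H(X_I)|I|^\alpha$. Let $I\in\mathcal G$, and write $X=X_I$ and $r=X/(1+X)\in[0,1)$. The formula for $T$ gives
$$2^{-\alpha}T(X)\le(1+r)X,\qquad 1+T(X)\le(1+r)(1+X).$$
Since $H$ is superadditive, (6) yields
$$2^{-\alpha}\big(H(X_{I'})+H(X_{I''})\big)\le2^{-\alpha}H(T(X))\le e^{2r}H(X).$$
Also $p_{I'}^2=p_{I''}^2=e^{-4r}p_I^2$. Using $rH(X)=X^2$, we obtain
$$W_{I'}+W_{I''}\le e^{-2r}W_I\le\Big(1-\frac r2\Big)W_I=W_I-\frac12p_I^2X_I^2|I|^\alpha .$$
Summing over $\mathcal G$ gives
$$\frac12\sum_{I\in\mathcal G}p_I^2X_I^2|I|^\alpha+\sum_{I\in\mathcal C}W_I\le H(\varepsilon_N).$$
By (7) and $X^2\le H(X)$, this bounds the part of (9) with $I\in\mathcal G\cup\mathcal C$.

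The only other intervals with $Z_J\ne0$ are edge intervals. Each $I\in\mathcal C$ has at most two edge intervals $J$ of length $2^{-k}|I|$. For these, $Z_J\le2^kZ_I$. Also $p_J\le e^{-4k}p_I$, because $\lambda\ge1$ and $2/\tau\ge4$. Summing over $k$, their contribution is at most $Cp_I^2Z_I^2|I|^\alpha$. This proves (9).

**Step 3: the function $\psi$.** Let $x_J$ be the centre of $J$, and put
$$\Theta_J(z)=i\pi|J|\cot\pi\big(z-x_J+i|J|\big),$$
$$Q_J=\{x+iy:\ \operatorname{dist}(x,J)\le|J|,\ 0<y\le2|J|\}\subset\Pi .$$
The partial fraction expansion of the cotangent gives
$$\operatorname{Re}\Theta_J(z)=\sum_{k\in\mathbb Z}\frac{|J|\,(y+|J|)}{\big|z-x_J+k+i|J|\big|^2},\qquad |\Theta_J'(z)|\le\sum_{k\in\mathbb Z}\frac{|J|}{\big|z-x_J+k+i|J|\big|^2}.$$
Thus $\operatorname{Re}\Theta_J>0$ everywhere. Since $v/(v^2+\frac94)\ge\frac14$ for $1\le v\le3$, we have
$$\operatorname{Re}\Theta_J\ge\tfrac14\quad\text{on }Q_J.\tag{10}$$
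For $z\in\Pi$ we also have
$$|\Theta_J'(z)|\le\frac{C|J|}{d_J(z)^2},\qquad d_J(z)=\max\{y,\,|J|,\,\operatorname{dist}(x,J)\}.\tag{11}$$

Define
$$\psi=\exp\Big(-A_1\sum_Jb_J\Theta_J\Big),\qquad A_1=4\max(A,2/\tau).$$
On $y\ge\delta>0$ we have $|\Theta_J|\le C_\delta|J|$. By (8), the series converges uniformly there, so $\psi$ is analytic. The same bound gives (i), since $|e^{-w}-1|\le|w|$ for $\operatorname{Re}w\ge0$.

Let $z=x+iy$ lie on the top or on a vertical side of $R_I$, $I\in\mathcal C$. There is an edge interval $J$ of $I$ with $x\in\bar J$ and $y/2<|J|\le y$. Then $z\in Q_J$ and $b_J\ge\lambda(y)$, so (10) gives (ii).

**Step 4: the Dirichlet integral.** If $I\subseteq J$, then $Q_I\subseteq Q_J$. Hence (10) gives
$$|\psi|\le p_I\quad\text{on }Q_I.\tag{12}$$

Fix $z\in\Pi$. To each $J$, assign the smallest dyadic $I\supseteq J$ with $z\in Q_I$. It exists because $Q_{[0,1)}=\Pi$. It satisfies $|I|\le2d_J(z)$. Indeed, either $I=J$, or the child $I'$ containing $J$ has $z\notin Q_{I'}$, in which case $y>2|I'|$ or $\operatorname{dist}(x,J)>|I'|$.

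Group the intervals $J$ according to the assigned $I$. By (11) and (12),
$$|\psi'(z)|\le C|\psi(z)|\sum_J\frac{b_J|J|}{d_J(z)^2}\le C\sum_{I:\ z\in Q_I}\frac{p_IZ_I}{|I|}.$$
Each generation contributes at most four intervals to the last sum, and all of them have $|I|\ge y/2$. Thus $\sum_{I:\,z\in Q_I}|I|^{-1/2}\le Cy^{-1/2}$. By Cauchy–Schwarz,
$$|\psi'(z)|^2\le Cy^{-1/2}\sum_Ip_I^2Z_I^2|I|^{-3/2}\,\mathbf 1_{Q_I}(z).$$
Since $\iint_{Q_I}y^{\alpha-1/2}\,dx\,dy\le C|I|^{\alpha+3/2}$, assertion (iii) follows from (9). ∎

## 5. Proof of Theorem 3

By Parseval's identity,
$$\iint_\Pi|B|^2y^{-\alpha}\,dx\,dy\le\sum_{n<0}|\widehat S(n)|^2\int_0^\infty e^{-4\pi|n|y}y^{-\alpha}\,dy=C\mathcal E_\alpha(S).\tag{13}$$
Also $\sum_{n<0}|\widehat S(n)|^2/|n|<\infty$. Cauchy–Schwarz, applied to the series for $B$ and to its tails, gives
$$\sup_x|B(x+iy)|\le C/y,\qquad \lim_{y\to0}\,y\sup_x|B(x+iy)|=0.\tag{14}$$
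After increasing $A$, we may therefore assume that $|G|+|B|\le e^{A\lambda(y)}$ for $0<y\le1$.

Fix $m$ with $\widehat S(m)\ne0$. Constants may now depend on $S$ and $m$. Given $N$, take $\psi$ from Proposition 6 and consider the periodic differential form
$$\omega=\psi(z)\big(e(-mz)G(z)\,dz+e(-m\bar z)B(z)\,d\bar z\big).$$
Since $\psi$ and $G$ are analytic and $B$ is anti-analytic,
$$d\omega=\psi'(z)\,e(-m\bar z)B(z)\,dz\wedge d\bar z .$$
Apply Stokes' theorem on
$$\Omega_\delta=\big(\mathbb T\times(\delta,2)\big)\setminus\bigcup_{I\in\mathcal C}R_I,\qquad0<\delta<2^{-N}.$$
By (13), (iii) and Cauchy–Schwarz,
$$\Big|\iint_{\Omega_\delta}d\omega\Big|\le C(\varepsilon_N+\varepsilon_N^2)^{1/2}.$$
The boundary of $\Omega_\delta$ has three parts.

*The circle $y=2$.* If $\psi$ were replaced by $1$, the integral of $\omega$ would be exactly $\widehat S(m)$. By (i), the integral is $\widehat S(m)+O(\varepsilon_N)$.

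*Portions of the tops and sides of the boxes.* Here $|\psi|(|G|+|B|)\le1$ by (ii). The total length is at most $3\sum_{I\in\mathcal C}|I|\le12\varepsilon_N$. The contribution is $O(\varepsilon_N)$.

*A subset of $\Gamma\times\{\delta\}$, where $\Gamma$ is the closure of $\mathbb T\setminus K_N$.* The compact set $\Gamma$ is disjoint from $K$. On this part $|\psi|\le1$, and
$$|e(-mz)G+e(-m\bar z)B|\le C|G+B|+C\delta|B|.$$
This tends to $0$ uniformly as $\delta\to0$, by the support assumption and (14).

Letting $\delta\to0$, we obtain
$$0<|\widehat S(m)|\le C\big(\varepsilon_N^{1/2}+\varepsilon_N\big),$$
with $C$ independent of $N$. Thus $\inf_N\varepsilon_N>0$, and Proposition 5 completes the proof. ∎

## 6. Sharpness

We prove Theorem 2 (Case I) and the second assertion of Corollary 4 (Case II) together. Random translates and infinite products are standard tools in the construction of Salem sets (for products, compare [Ka]). The gain comes from the building block, which is a frequency shift of the Kaiser window from signal processing.

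Let $0<\alpha<1$. Define a weight $w$ and a parameter $D=D(\ell)$ as follows.

* **Case I.** $w(n)=(1+|n|)^{-s}$ and $D=\epsilon\log(1/\ell)$, where $\epsilon>0$ is fixed with $s+3\epsilon<\alpha/2$.
* **Case II.** $w(n)=e^{|n|^\theta}$ and $D=\ell^{-\gamma}/16$, where $\gamma=\theta/(1-\theta)$.

In both cases $D\to\infty$ and $D\ell\to0$ as $\ell\to0$. The hypothesis on $h$ becomes
$$\liminf_{\ell\to0}\frac{h(\ell)}{(D\ell)^\alpha}=0.\tag{15}$$

We use the Banach space of formal series with norm
$$\|S\|=\mathcal E_\alpha(S)^{1/2}+\sup_n\frac{|\widehat S(n)|}{w(n)},$$
and the Banach algebra $\mathcal A$ of functions with $\|g\|_{\mathcal A}=\sum_n|\widehat g(n)|e^{\sqrt{|n|}}<\infty$. This algebra contains the Gevrey class of order $3/2$. In particular, it contains nonnegative bump functions with arbitrarily small support.

Multiplication by $e(kx)$ has norm at most $Ce^{\sqrt{|k|}}$ for $\|\cdot\|$. To see this, note that $w(n-k)/w(n)$ is at most $(1+|k|)^s$ in Case I and at most $e^{|k|^\theta}$ in Case II. In the energy, $|n|^{\alpha-1}\le(1+|k|)|n-k|^{\alpha-1}$ when $n$ and $n-k$ are both negative. The remaining terms number at most $|k|$, have $0\le n-k<|k|$, and are controlled by the supremum in $\|S\|$. Consequently
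$$\|gS\|\le C\|g\|_{\mathcal A}\|S\|.\tag{16}$$

**Lemma 7.** *For every $\eta>0$ there is $f\in\mathcal A$ with $\|f-1\|<\eta$ whose support is covered by $M$ arcs of length $\ell<\eta$, where $Mh(\ell)<\eta$.*

*Proof.* Take $\ell$ so small that $D\ge1$ and $D\ell\le1$. The function
$$F(\xi)=\frac{\sin\sqrt{\xi(\xi-2D)}}{\sqrt{\xi(\xi-2D)}}$$
is entire of exponential type at most $1$, and $F(0)=1$. On the real line the radicand is negative only for $0<\xi<2D$. There its absolute value is at most $\min(D^2,2D\xi)$. Hence, for real $\xi$,
$$|F(\xi)|^2\le\min\Big(1,\frac1{2D|\xi|}\Big)\qquad(\xi<0),\tag{17}$$
$$|F(\xi)|\le\exp\min\big(D,\sqrt{2D|\xi|}\big),\qquad |F(\xi)|\le\frac{Ce^{2D}}{1+|\xi|}.\tag{18}$$
For the last bound, use $|F|\le e^D$ when $|\xi|\le4D$, and $|F(\xi)|\le2/|\xi|$ otherwise.

By the Paley–Wiener theorem, the numbers $F(\pi\ell n/2)$ are the Fourier coefficients of an $L^2$ function supported in $[-\ell/4,\ell/4]$. Convolve it with a nonnegative function in $\mathcal A$ of integral $1$ supported in the same arc. We obtain $g\in\mathcal A$, supported in an arc of length $\ell$, with
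$$\widehat g(0)=1,\qquad|\widehat g(n)|\le|F(\pi\ell n/2)|.$$
By (17), and since $0<\alpha<1$,
$$\mathcal E_\alpha(g)\le\sum_{n\ge1}\min\Big(1,\frac1{D\ell n}\Big)n^{\alpha-1}\le C_0(D\ell)^{-\alpha},$$
where $C_0$ depends only on $\alpha$.

Fix $P>8C_0/\eta^2$ and put $M=\lceil P(D\ell)^{-\alpha}\rceil$. Let $x_1,\dots,x_M$ be independent uniform points of $\mathbb T$, and set
$$f(x)=\frac1M\sum_{j=1}^Mg(x-x_j).$$
Then $\widehat f(0)=1$ and $\widehat f(n)=\widehat g(n)\sigma_n$, where $\sigma_n=M^{-1}\sum_je(-nx_j)$.

For $n\neq0$ we have $\mathbb E|\sigma_n|^2=1/M$. By Markov's inequality, with probability at least $\frac12$,
$$\mathcal E_\alpha(f)\le2C_0/P<\eta^2/4.\tag{19}$$
Hoeffding's inequality gives $\mathbb P(|\sigma_n|>t)\le4e^{-Mt^2/4}$. So, outside an event of probability at most $\sum_{n\ne0}4(2+|n|)^{-4}<\frac12$,
$$|\sigma_n|\le4\sqrt{\log(2+|n|)/M}\qquad\text{for all }n\ne0.\tag{20}$$
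Choose points satisfying both (19) and (20). We check that $\sup_{n\ne0}|\widehat f(n)|/w(n)\to0$ as $\ell\to0$ with $P$ fixed.

In Case I, (20) and the second bound in (18) give
$$\frac{|\widehat f(n)|}{w(n)}\le CM^{-1/2}\ell^{-2\epsilon}\frac{|n|^{s+\epsilon}}{1+\ell|n|}\le C(D\ell)^{\alpha/2}\ell^{-s-3\epsilon}\longrightarrow0 .$$

In Case II,
$$\min\big(D,\sqrt{\pi D\ell|n|}\big)\le D^{1-2\theta}(\pi D\ell|n|)^\theta=16^{\theta-1}\pi^\theta|n|^\theta\le\tfrac12|n|^\theta .$$
So (20) and the first bound in (18) give $|\widehat f(n)|/w(n)\le CM^{-1/2}\to0$.

Thus $\|f-1\|<\eta$ for all small $\ell$. By (15), there are arbitrarily small $\ell$ for which also $Mh(\ell)<\eta$. ∎

Now set $S_0=1$ and $S_k=S_{k-1}f_k\in\mathcal A$. Here $f_k$ comes from Lemma 7 with $\eta\le2^{-k}$ so small that, by (16),
$$\|S_k-S_{k-1}\|\le C\|S_{k-1}\|_{\mathcal A}\|f_k-1\|\le2^{-k-1}.$$
The limit $S$ satisfies $\|S\|<\infty$ and $|\widehat S(0)-1|\le\frac12$. So $S\neq0$, and it has the required energy and coefficient bounds.

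The sets $\operatorname{supp}S_k$ decrease to a compact set $K$. Since $K\subset\operatorname{supp}f_k$ for every $k$, we have $\Lambda_h(K)=0$. In Case I the convergence holds in the sense of distributions, so $S$ is supported on $K$. This proves Theorem 2.

In Case II, let $\Gamma$ be compact and disjoint from $K$. Then $\Gamma$ is disjoint from some $\operatorname{supp}S_k$. Choose a function $\chi$ of Gevrey order $3/2$ that equals $1$ on $\operatorname{supp}S_k$ and vanishes near $\Gamma$. Let $P_y$ be the Poisson kernel of $\mathbb T$. Since $S_j\to S$ in the dual of $\mathcal A$,
$$(G+B)(x+iy)=\langle S,\chi P_y(x-\cdot)\rangle .$$
For $x\in\Gamma$ and small $y$, the function $P_y(x-\cdot)$ is analytic and uniformly $O(y)$ in a fixed complex neighbourhood of $\operatorname{supp}\chi$. Cauchy's estimates then give $\|\chi P_y(x-\cdot)\|_{\mathcal A}=O(y)$. Hence $S$ is supported on $K$, which completes the proof of Corollary 4. ∎

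## 7. An application to cyclicity

A function in the Dirichlet space of the unit disc is *cyclic* if its polynomial multiples are dense. Brown and Shields conjectured that an outer function is cyclic whenever its boundary zero set has logarithmic capacity zero. Chen, Fang and Guo [CFG] disproved this. Malman [M] then gave counterexamples that are continuous on the closed disc and whose zero set $K$ satisfies $\log\operatorname{dist}(\cdot,K)\in L^1$.

In the positive direction, El-Fallah, Kellay and Ransford [EKR] proved cyclicity when the measure $v(t)$ of the $t$-neighbourhood of the zero set satisfies $v(t)=O(t^\beta)$ for some $\beta>0$ and $\int_0dt/v(t)=\infty$. These conditions imply those of the next corollary.

**Corollary 8.** *Suppose that $K$ has logarithmic capacity zero and that $\log\operatorname{dist}(\cdot,K)\in L^p(\mathbb T)$ for some $p>1$. Then every outer function in the Dirichlet space that is continuous on the closed disc and has zero set $e(K)$ is cyclic.*

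The integrability condition holds whenever $K$ has upper Minkowski dimension less than $1$. By Malman's example, the corollary fails for $p=1$.

*Proof.* We use the criterion of Hedenmalm and Shields [HS] (see also [EKR, §7]). It states that the conclusion holds provided that $\phi=0$ is the only function such that:

* $\phi$ is analytic on $\mathbb C\setminus e(K)$;
* $\phi$ belongs to the Smirnov class in the unit disc;
* $\phi(\zeta)=\sum_{n\ge1}a_n\zeta^{-n}$ for $|\zeta|>1$, with $\sum|a_n|^2/n<\infty$.

Given such a $\phi$, put $G(z)=\phi(e(z))$ and $B(z)=-\phi(e(\bar z))$ for $y>0$. These define a hyperfunction $S$ supported on $K$, with $\mathcal E_0(S)<\infty$. We estimate $G$ by a standard two-constants argument.

The function $V(z)=\log^+|\phi(e(z))|$ is subharmonic off $K+\mathbb Z$. For $y>0$, the Smirnov condition gives $\int_0^1V(x+iy)\,dx\le C$. For $-1<y<0$, (14) gives $V\le C\log(e/|y|)$.

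Let $x_0\notin K$ and $\rho=\operatorname{dist}(x_0,K)\le\frac12$. The area integral of $V$ over $|z-x_0|<\rho$ is at most $C\rho$. By the sub-mean value inequality, $V\le C/\rho$ on $|z-x_0|\le\rho/2$.

Consider the upper half-disc with centre $x_0-i\rho^2/8$ and radius $\rho/4$. On its diameter, $V\le C\log(e/\rho)$. On its circular arc, $V\le C/\rho$, and this arc has harmonic measure at most $C\rho$ at $x_0$. Therefore $V(x_0)\le C\log(e/\rho)$, and so $V|_{\mathbb T}\in L^p$.

The Smirnov condition and Hölder's inequality now give
$$\log|G(x+iy)|\le(P_y*V)(x)\le Cy^{-1/p}\qquad(0<y\le1).$$
If $S\neq0$, Theorem 3 with $\alpha=0$ and $\lambda(y)=p\,y^{-1/p}$ would show that $K$ has positive logarithmic capacity. Hence $S=0$, and so $\phi=0$. ∎
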